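\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{wendl}{Wendl's theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}

\title{A counting proof of the Euler characteristic bound\\ for symplectic fillings of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fossati proved that no minimal symplectic filling of a tight lens space has larger Euler characteristic than the linear plumbing. We give a short proof by counting Dehn twists. The boundary components of the usual planar page can be ordered cyclically so that each curve of the standard factorization separates exactly two pairs of neighbours. Every essential curve separates at least two, and the total depends only on the monodromy. Hence the standard factorization has maximal length. The same count determines the intersection form and the fundamental group of the fillings that attain the bound.
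\end{abstract}

\section{Introduction}

The symplectic fillings of lens spaces are now known up to diffeomorphism. McDuff \cite{mcduff} and Lisca \cite{lisca} treated the universally tight structures, and Etnyre--Roy \cite{ER} and Christian--Li \cite{CL} the virtually overtwisted ones. The classification is intricate, so it is useful to have direct arguments for the constraints that all these fillings share. This article gives one for the upper bound on the Euler characteristic.

For coprime integers $p>q\geq 1$ write
\[
\frac pq=[a_1,\ldots,a_l]=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_l}}},\qquad a_i\geq 2,
\]
and set $\length(p/q)=l$. The lens space $L(p,q)$ bounds the linear plumbing $X_{\Lambda(p,q)}$ with weights $-a_1,\ldots,-a_l$. Fillings may be strong or weak, and a filling is \emph{minimal} if it contains no symplectic sphere of square $-1$.

\begin{thm}[Fossati \cite{fossati}]\label{main}
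If $\xi$ is a tight contact structure on $L(p,q)$ and $l=\length(p/q)$, then every minimal symplectic filling $W$ of $(L(p,q),\xi)$ satisfies
\[
\chi(W)\leq 1+l.
\]
For every $\xi$, equality is attained by a Stein structure on $X_{\Lambda(p,q)}$.
\end{thm}

The case of equality in our argument gives a second result of the same paper.

\begin{thm}[Fossati \cite{fossati}]\label{extremal}
If moreover $b_2(W)=l$, then $W$ is simply connected and has the intersection form of $X_{\Lambda(p,q)}$.
\end{thm}

The proof of Theorem \ref{main} in \cite{fossati} closes up $W$ with the dual plumbing and applies Donaldson's theorem. It then finds the largest possible embedding of the dual lattice and converts its rank by Riemenschneider duality. This requires knowing that $W$ is negative definite \cite{etnyre} and has no class of square $-1$ \cite{GGP}. Both facts come from the planar open books of Sch\"onenberger \cite{scho}, and the second is deduced in \cite{GGP} from Wendl's theorem \cite{wendl,NW}. Another proof, \cite[Theorem 1.4]{ER}, goes through the full classification, which combines Lisca's theorem with Menke's decomposition of fillings along mixed tori. That route also identifies the extremal filling up to diffeomorphism, which we do not attempt.

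We keep only the two ingredients at the base of the first proof: the open books and Wendl's theorem. The latter makes $W$ a Lefschetz fibration but says nothing about the number of singular fibers. We bound that number with a single homomorphism from the mapping class group to $\Z$. This step replaces Donaldson's theorem, both results on intersection forms, the lattice embeddings and the dual continued fraction.

The closest earlier arguments are the following. Plamenevskaya \cite{plam} combined Wendl's theorem with homomorphisms to $\Z$ to show that $b_2$ is bounded on the Stein fillings of any planar contact manifold, without a sharp constant; see also \cite{kaloti}. Plamenevskaya and Van Horn-Morris \cite{PV} used multiplicities of holes and of pairs of holes to classify the fillings of $L(p,1)$, which covers the case $l=1$. Our numbers $d_{i,j}$ are a reformulation of those multiplicities. What we add is the choice of a cyclic order along which their sum gives the exact bound for every $p$, $q$ and $\xi$. The underlying principle, that a closed tour crosses every cut at least twice, is familiar from the travelling salesman problem and from circular split systems \cite{kalmanson,BD}.

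Section \ref{upper} contains the whole proof of Theorem \ref{main}. Theorem \ref{extremal} is proved in Section \ref{equality}.

\section{Upper bound for the Euler characteristic}\label{upper}

We first prove a bound for a class of planar open books, and then check that all tight lens spaces belong to it.

Let $\Sigma$ be a compact connected oriented surface of genus zero with $m\geq2$ boundary components. Let $\Mod(\Sigma)$ be its mapping class group relative to the boundary, and let $\tau_\gamma$ be the right-handed Dehn twist about a simple closed curve $\gamma$. Such a curve divides the set of boundary components into two subsets, its \emph{sides}. It is homologically non-trivial, or \emph{essential}, exactly when both sides are non-empty.

\begin{wendl}
Let $W$ be a minimal symplectic filling of the contact manifold supported by a planar open book $(\Sigma,\varphi)$. Then $W$ admits a Lefschetz fibration over the disk, with fiber $\Sigma$, whose vanishing cycles $\alpha_1,\ldots,\alpha_N$ are essential and satisfy $\varphi=\tau_{\alpha_1}\cdots\tau_{\alpha_N}$.
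\end{wendl}

This is \cite[Theorem 1]{wendl} for strong fillings, and it is extended to weak fillings in \cite{NW}. Since $W$ is then $\Sigma\times D^2$ with $N$ two-handles attached, we have $\chi(W)=\chi(\Sigma)+N$.

A \emph{cyclic order} is any labelling $B_i$, $i\in\Z/m\Z$, of the boundary components. It need not be related to a picture of $\Sigma$. We call a curve \emph{consecutive} if its sides are two non-empty intervals of the cyclic order.

\begin{thm}\label{general}
Let $(Y,\xi)$ be supported by a planar open book $(\Sigma,\varphi)$. Suppose that, for some cyclic order, $\varphi$ is a product of $n$ right-handed twists about consecutive curves. Then every minimal symplectic filling $W$ of $(Y,\xi)$ satisfies
\[
\chi(W)\leq\chi(\Sigma)+n.
\]
\end{thm}

\begin{proof}
For $i\neq j$, cap off with disks all the boundary components except $B_i$ and $B_j$. The result is an annulus, whose mapping class group is infinite cyclic, generated by the twist about the core. Extending diffeomorphisms by the identity gives a homomorphism $d_{i,j}\colon\Mod(\Sigma)\to\Z$. In the annulus, a curve that separates $B_i$ from $B_j$ is isotopic to the core, and any other curve bounds a disk. Therefore
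\begin{equation}\label{dij}
d_{i,j}(\tau_\gamma)=
\begin{cases}
1&\text{if $\gamma$ separates $B_i$ from $B_j$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Consider the homomorphism
\[
h=\sum_{i\in\Z/m\Z}d_{i,i+1}.
\]
The number $h(\tau_\gamma)$ counts how many times the closed sequence $B_1,B_2,\ldots,B_m,B_1$ changes side of $\gamma$. If $\gamma$ is essential, the sequence must leave the side of $B_1$ and come back. So $h(\tau_\gamma)\geq2$, with equality exactly when $\gamma$ is consecutive. Evaluating $h$ on the given factorization and on the one from Wendl's theorem, we find
\begin{equation}\label{count}
2n=h(\varphi)=\sum_{k=1}^N h(\tau_{\alpha_k})\geq 2N.
\end{equation}
Hence $\chi(W)=\chi(\Sigma)+N\leq\chi(\Sigma)+n$.
\end{proof}

We turn to lens spaces. Put
\[
s_0=0,\qquad s_i=(a_1-2)+\dots+(a_i-2),\qquad s=s_l.
\]
We use the well-known ``rolled-up'' surgery diagrams. In the standard contact $S^3$, let $K_1$ be an oriented Legendrian unknot with $\tb=-1$, stabilized $a_1-2$ times. For $2\leq i\leq l$, let $K_i$ be a Legendrian push-off of $K_{i-1}$, stabilized $a_i-2$ times. There are $s$ stabilizations in all. Their signs $\varepsilon_1,\ldots,\varepsilon_s\in\{+,-\}$, listed in the order of construction, can be chosen freely.

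Every tight structure on $L(p,q)$ is obtained by Legendrian surgery on such a link. We recall why. Sliding $K_i$ over $K_{i-1}$ for $i=l,\ldots,2$ turns the framed link into the chain of unknots with framings $-a_1,\ldots,-a_l$. So each choice of signs gives a Stein structure on $X_{\Lambda(p,q)}$. By \cite[Proposition 2.3]{gompf}, its first Chern class takes the value $\rot(K_1)$ on the first sphere and $\rot(K_i)-\rot(K_{i-1})$ on the $i$-th. The $i$-th value is a sum of $a_i-2$ of the signs, so we obtain $\prod(a_i-1)$ different Chern classes. Stein structures with different Chern classes induce non-isotopic contact structures \cite{LM}, and $L(p,q)$ carries exactly $\prod(a_i-1)$ tight structures up to isotopy \cite{giroux,honda}. Thus all of them occur.

The open book in the next lemma is the usual one (see \cite{scho,LS}). Only the cyclic order needs to be found.

\begin{lem}\label{order}
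Every tight structure on $L(p,q)$ is supported by a planar open book with $s+2$ boundary components whose monodromy is a product of $s+1+l$ right-handed twists about curves that are all consecutive for one cyclic order.
\end{lem}

\begin{proof}
We use three standard rules for an oriented Legendrian knot lying on a page as a curve $\gamma$, with contact framing equal to the page framing.
\begin{itemize}
\item[1)] Its Legendrian push-off is the copy of $\gamma$ on a nearby page.
\item[2)] Make a new hole $H$ next to a boundary component $B$, and add to the monodromy the right-handed twist about a curve parallel to $H$. This is a positive stabilization of the open book. Pushing $\gamma$ across $H$ gives a Legendrian stabilization of the knot, of one sign if $B$ lies to the left of $\gamma$ and of the other sign if $B$ lies to the right \cite[Lemma 3.3]{etnyre}.
\item[3)] Legendrian surgery on the knot inserts $\tau_\gamma$ into the monodromy \cite[Theorem 2.3]{etnyre}.
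\end{itemize}

Start from the open book of $S^3$ whose page is an annulus with core $\gamma_0$ and whose monodromy is $\tau_{\gamma_0}$. The core is the unknot with $\tb=-1$. Name the boundary components $B_+$ and $B_-$ according to the sign they produce in rule 2).

Now follow the construction of the link, moving to a nearby page at each push-off. At the $k$-th stabilization, make a hole $H_k$ next to $B_{\varepsilon_k}$ and push $\gamma_{k-1}$ across it to obtain $\gamma_k$. The curve is never pushed across $B_+$ or $B_-$, so these keep their sides and the stabilization has the required sign $\varepsilon_k$. The final page $\Sigma$ is planar, with boundary components $B_+,B_-,H_1,\ldots,H_s$, and $K_i$ is a copy of $\gamma_{s_i}$. Let $\delta_k$ be a curve parallel to $H_k$. After the surgeries, the monodromy is the product, in some order, of the twists about the $s+1+l$ curves
\begin{equation}\label{curves}
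\delta_1,\ldots,\delta_s,\qquad\gamma_{s_0},\gamma_{s_1},\ldots,\gamma_{s_l}.
\end{equation}

Order the boundary components cyclically as follows:
\[
B_+,\quad\big(H_k\text{ with }\varepsilon_k=-,\ k\text{ increasing}\big),\quad
B_-,\quad\big(H_k\text{ with }\varepsilon_k=+,\ k\text{ increasing}\big).
\]
Each $\delta_k$ is consecutive, because one of its sides is $\{H_k\}$. The hole $H_k$ is created next to $B_{\varepsilon_k}$ and is crossed only once, at step $k$. So it lies on the same side of $\gamma_j$ as $B_{\varepsilon_k}$ exactly when $k>j$. The side of $\gamma_j$ containing $B_+$ is therefore
\[
\{H_k:\varepsilon_k=+,\ k>j\}\ \cup\ \{B_+\}\ \cup\ \{H_k:\varepsilon_k=-,\ k\leq j\}.
\]
This is a final segment of the list followed by an initial segment, and it omits $B_-$. Hence $\gamma_j$ is consecutive too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The page in Lemma \ref{order} has Euler characteristic $2-(s+2)=-s$. By Theorem \ref{general},
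\[
\chi(W)\leq -s+(s+1+l)=1+l.
\]
We saw above that $X_{\Lambda(p,q)}$ has a Stein structure filling $\xi$. This filling is exact, hence minimal, and its Euler characteristic is $1+l$.
\end{proof}

\begin{exmp}
Take $L(4,1)$ with $\varepsilon_1=\varepsilon_2=+$. The page has four boundary components and $\varphi$ is the product of the four boundary twists, so $h(\varphi)=2+2+2+2$. The lantern relation rewrites $\varphi$ as a product of three twists, whose curves have sides $12|34$, $23|41$ and $13|24$. The last curve is not consecutive, and the count becomes $h(\varphi)=2+2+4$. The two factorizations give the disk bundle, with $\chi=2$, and the rational homology ball, with $\chi=1$.
\end{exmp}

\section{Fillings with maximal Euler characteristic}\label{equality}

To prove Theorem \ref{extremal} we look at the case of equality in \eqref{count}. The identity used below is the usual formula for the weights of a circular split system (compare \cite{BD}).

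\begin{cor}\label{classes}
If equality holds in Theorem \ref{general}, then the vanishing cycles of $W$ and the $n$ given curves represent the same list of classes in $H_1(\Sigma)$, up to order and signs.
\end{cor}

\begin{proof}
We have $N=n$, so by \eqref{count} all the $\alpha_k$ are consecutive. Set $d_{i,i}=0$, and for $i\neq j$ consider the homomorphism
\[
g_{i,j}=d_{i,j}+d_{i+1,j+1}-d_{i,j+1}-d_{i+1,j}.
\]
Given a curve $\gamma$, let $x_i\in\{0,1\}$ record the side containing $B_i$. By \eqref{dij} we have $d_{i,j}(\tau_\gamma)=(x_i-x_j)^2$, so
\[
g_{i,j}(\tau_\gamma)=-2(x_{i+1}-x_i)(x_{j+1}-x_j).
\]
If $\gamma$ is consecutive, one of the differences $x_{i+1}-x_i$ is $1$, one is $-1$, and the others vanish. Then $g_{i,j}(\tau_\gamma)$ equals $2$ if the interval $\{B_{i+1},\ldots,B_j\}$ is a side of $\gamma$, and $0$ otherwise. Each of the two factorizations therefore contains exactly $g_{i,j}(\varphi)/2$ curves with this side. The sides of a curve determine its homology class up to sign.
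\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
Apply Wendl's theorem to the open book of Lemma \ref{order}. As $W$ has handles of index at most $2$, the map $\pi_1(L(p,q))\to\pi_1(W)$ is onto. So $\pi_1(W)$ is finite cyclic and $\chi(W)=1+b_2(W)=1+l$. In particular, Corollary \ref{classes} applies.

Let $\partial\colon\Z^N\to H_1(\Sigma)$ send the standard basis to the classes of the vanishing cycles. Then $H_1(W)=\operatorname{coker}\partial$ and $H_2(W)=\ker\partial$. Since $\Sigma$ is planar, the intersection form is the restriction to $\ker\partial$ of the form $\langle-1\rangle^N$ \cite[Proposition 2.1]{GGP}.

Orient the $\delta_k$ so that $[\gamma_k]=[\gamma_{k-1}]+[\delta_k]$. By Corollary \ref{classes} and \eqref{curves}, after reordering and changing signs we may name the standard basis $e_1,\ldots,e_s,f_0,\ldots,f_l$, with $\partial e_k=[\delta_k]$ and $\partial f_i=[\gamma_{s_i}]$. The classes $[\gamma_0],[\delta_1],\ldots,[\delta_s]$ form a basis of $H_1(\Sigma)$. Hence $\partial$ is onto, which gives $\pi_1(W)\simeq H_1(W)=0$, and its kernel has the basis
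\[
v_i=f_i-f_{i-1}-\sum_{s_{i-1}<k\leq s_i}e_k,\qquad i=1,\ldots,l.
\]
We have $v_i\cdot v_i=-a_i$, $v_i\cdot v_{i+1}=1$, and $v_i\cdot v_j=0$ for $|i-j|>1$. This is the intersection form of $X_{\Lambda(p,q)}$.
\end{proof}

\end{document}
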